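\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Graded semisimple algebras are symmetric: a short proof]{A linear algebra proof that graded semisimple algebras are symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of
D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu that
finite dimensional graded semisimple algebras are graded
symmetric, for an arbitrary field and an arbitrary grading group.
The proof rests on the fact that $xy$ and $yx$ have the same
non-zero eigenvalues. It needs no Galois theory, no theory of
division algebras, and no version of Wedderburn's Theorem.\\
2020 MSC: 16W50, 16L60, 16P10\\
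Key words: graded algebra, symmetric algebra, graded semisimple
algebra, trace, idempotent.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Symmetric algebras are the finite dimensional algebras $A$ which
are isomorphic to their dual $A^*$ as $A,A$-bimodules. Group
algebras of finite groups have this property, and so do all finite
dimensional semisimple algebras, by a theorem of Eilenberg and
Nakayama \cite{en}. The notion extends to monoidal categories with
suitable duals, see \cite{fuchs}. For the category of vector
spaces graded by a group one obtains the graded symmetric
algebras, which were investigated by D\u{a}sc\u{a}lescu,
N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu in \cite{dnn1}. The main
result of their subsequent paper \cite{dnn2} is the following
graded version of the Eilenberg--Nakayama theorem.

\medskip

{\bf Theorem A.} {\it Let $k$ be a field, let $G$ be a group, and
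let $A$ be a $G$-graded $k$-algebra of finite dimension. If $A$ is
graded semisimple, then $A$ is graded symmetric.}

\medskip

Our aim is to give a simpler proof. In Section \ref{sectiontraces}
we show that every non-zero finite dimensional graded algebra has
a non-zero trace vanishing outside the neutral degree. This
statement has no semisimplicity hypothesis, so we are free to
extend scalars to the algebraic closure, even though doing so may
destroy semisimplicity. There we split $1$ into as many orthogonal
idempotents of neutral degree as possible, and regard the elements
of the algebra as matrices. A diagonal entry of neutral degree has
a single eigenvalue, and the trace is the sum of these
eigenvalues. In Section \ref{sectionproof} we deduce Theorem A by
induction on the dimension.

The proof in \cite{dnn2}, the only one we have found in the
literature, first treats a graded division algebra as a crossed
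product over a division algebra $D$. It produces a $G$-invariant
trace on $D$ by using the splitting of central simple algebras,
the Noether--Skolem Theorem, Hilbert Theorem 90 and the Normal
Basis Theorem. The general case then follows from the graded
Wedderburn Theorem. The invariant trace could also be taken from
an earlier result of Karrer \cite{karrer}, who showed by Galois
theory that a finite dimensional semisimple algebra has a
non-degenerate trace invariant under all its automorphisms, or it
could be built from the reduced trace of $D$ and a Galois trace of
its center. These variants still depend on Galois theory and on
the graded structure theorem. Our argument uses none of the tools
just listed. It does not assume the Eilenberg--Nakayama theorem
either, and it yields Karrer's result, see Remark
\ref{remarkkarrer}.

The ingredients we use are classical. Lemma \ref{lemmalocal} is a
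standard fact about local algebras, see \cite[Section 19]{lam1},
and extension of scalars already appears in the usual treatment of
the ungraded case, see \cite[Section 16]{lam2}, as well as in
\cite{dnn2}. Forming a trace from the residue maps of local rings
is also a known idea. The closest construction we know is that of
Beliakova, Habiro, Lauda and Webster \cite[Section 2.3]{bhlw}, who
use it to split the Chern character of a Krull--Schmidt category.
Our contribution is the observation that such a trace is symmetric
on the whole graded algebra, and that this fact alone gives
Theorem A. None of the cited results is needed in the proof.

Algebras are associative and unital. A $G$-graded algebra is
written $A=\bigoplus_{g\in G}A_g$, where $A_gA_h\subseteq A_{gh}$.
We denote by $e$ the neutral element of $G$, so that $1\in A_e$,
and by $a_g$ the component of degree $g$ of $a\in A$. Graded
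semisimplicity of $A$ means that its graded left modules form a
semisimple category. We use it in the following form.
\begin{itemize}
\item[(S)] For every graded left ideal $I$ of $A$ there is a graded
left ideal $L$ with $A=I\oplus L$.
\end{itemize}
When $A$ has finite dimension, $A^*$ is a graded bimodule: the
actions are $(b\varphi c)(x)=\varphi(cxb)$, and $(A^*)_g$ consists
of the forms vanishing on all $A_h$ with $h\neq g^{-1}$. One calls
$A$ {\it graded symmetric} if $A\simeq A^*$ as graded bimodules.
Finally, by a {\it graded trace} on $A$ we mean a linear map
$\lambda:A\to k$ which vanishes on $A_g$ for $g\neq e$ and
satisfies $\lambda(ab)=\lambda(ba)$ for all $a,b\in A$.

\section{Graded traces}\label{sectiontraces}

We begin with the standard fact mentioned above, and include its
proof.

\begin{lemma}\label{lemmalocal}
Let $R\neq 0$ be a finite dimensional algebra over an
algebraically closed field $K$, having no idempotents other than
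$0$ and $1$. Then for each $x\in R$ there is exactly one
$\varepsilon(x)\in K$ such that $x-\varepsilon(x)1$ is not
invertible. Moreover, $x-\varepsilon(x)1$ is nilpotent, and the
map $\varepsilon:R\to K$ is linear.
\end{lemma}

\begin{proof}
The minimal polynomial of $x$ has a single root $\varepsilon(x)$,
since otherwise the Chinese Remainder Theorem would give a
non-trivial idempotent in $K[x]$. Thus $x-\alpha 1$ is nilpotent
for $\alpha=\varepsilon(x)$, and invertible for any other
$\alpha\in K$. In particular, the set $N$ of nilpotent elements of
$R$ is also the set of non-invertible elements.

Clearly $N$ is closed under multiplication by scalars. If $x,y\in
N$ and $u=x+y$ were invertible, then $u^{-1}x$ and
$u^{-1}y=1-u^{-1}x$ would both be non-invertible, so
$\varepsilon(u^{-1}x)$ would be both $0$ and $1$. Hence $N$ is a
subspace. Now $R=K1\oplus N$, and $\varepsilon$ is the projection
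on the first summand.
\end{proof}

The next result is the main step. It applies to algebras that need
not be graded semisimple.

\begin{proposition}\label{proptrace}
Every finite dimensional $G$-graded $k$-algebra $A\neq 0$ has a
non-zero graded trace.
\end{proposition}

\begin{proof}
Let $K$ be an algebraic closure of $k$, and regard $A$ inside the
graded $K$-algebra $B=K\otimes_kA$, where $B_g=K\otimes_kA_g$.
Write $1=f_1+\dots+f_n$ as a sum of non-zero orthogonal
idempotents of $B_e$, with $n$ as large as possible; note that
$n\leq \dim_KB_e$. The algebra $R_i=f_iB_ef_i$, whose identity is
$f_i$, has no idempotent $f\neq 0,f_i$, since we could otherwise
replace $f_i$ by $f$ and $f_i-f$. Let $\varepsilon_i:R_i\to K$ be
the linear map given by Lemma \ref{lemmalocal}, and define
$$\tau:B\to K,\qquad \tau(a)=\sum_{i=1}^n\varepsilon_i(f_ia_ef_i).$$
Then $\tau$ is $K$-linear, $\tau(B_g)=0$ for $g\neq e$, and
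$\tau(f_1)=1$.

We claim that for all $i,j$ and all $g\in G$,
\begin{equation}\label{eqswap}
\varepsilon_i(xy)=\varepsilon_j(yx)\qquad\text{if } x\in
f_iB_gf_j \text{ and } y\in f_jB_{g^{-1}}f_i.
\end{equation}
Both sides make sense, as $xy\in R_i$ and $yx\in R_j$. We may
assume that $x\neq 0$. Put $\alpha=\varepsilon_i(xy)$. From
$x(yx-\alpha f_j)=(xy-\alpha f_i)x$ we get
$$x(yx-\alpha f_j)^m=(xy-\alpha f_i)^mx=0$$
for large $m$. Since $xf_j=x\neq 0$, the element $yx-\alpha f_j$
is not invertible in $R_j$. Thus $\varepsilon_j(yx)=\alpha$, which
proves \eqref{eqswap}.

Now let $a\in B_g$ and $b\in B_h$. If $h\neq g^{-1}$, then
$\tau(ab)=0=\tau(ba)$. If $h=g^{-1}$, then \eqref{eqswap} gives
$$\tau(ab)=\sum_{i,j}\varepsilon_i\big((f_iaf_j)(f_jbf_i)\big)
=\sum_{i,j}\varepsilon_j\big((f_jbf_i)(f_iaf_j)\big)=\tau(ba).$$
By linearity, $\tau(ab)=\tau(ba)$ for all $a,b\in B$.

Since $\tau\neq 0$ and $A$ spans $B$ over $K$, there is $c\in A$
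with $\tau(c)\neq 0$. Choose a $k$-linear map $\mu:K\to k$ with
$\mu(\tau(c))\neq 0$. The restriction of $\mu\circ\tau$ to $A$ is
a non-zero graded trace.
\end{proof}

\begin{remark}
The character of the regular representation is always a graded
trace, but in characteristic $p$ it may vanish identically, as it
does for $M_p(k)$ and for the group algebra of a group of order
$p$. The reason is that it counts eigenvalues with multiplicities,
and these may all be divisible by $p$. The form $\tau$ counts the
eigenvalue of each diagonal entry exactly once, so $\tau(f_1)=1$
in every characteristic.
\end{remark}

\section{Proof of Theorem A}\label{sectionproof}

We show by induction on $\dim A_e$ that a finite dimensional
graded algebra $A$ satisfying (S) is graded symmetric. There is
nothing to prove for $A=0$. Otherwise, let $\lambda$ be a non-zero
graded trace on $A$, as in Proposition \ref{proptrace}, and define
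$$\theta:A\to A^*,\qquad \theta(a)(x)=\lambda(xa).$$
We have $\theta(A_g)\subseteq (A^*)_g$, because $\lambda$ vanishes
outside degree $e$, and
$$\theta(bac)(x)=\lambda(xbac)=\lambda(cxba)=(b\,\theta(a)\,c)(x).$$
So $\theta$ is a morphism of graded bimodules, and its kernel $I$
is a graded two-sided ideal. Also $I\neq A$, since
$\theta(1)=\lambda\neq 0$. If $I=0$, then $\theta$ is an
isomorphism, as $\dim A=\dim A^*$, and we are done.

Suppose that $I\neq 0$, and write $A=I\oplus L$ as in (S). Then
$IL\subseteq I\cap L=0$. It follows that the graded left ideal
$N=LI$ satisfies $N^2=0$. Writing $A=N\oplus N'$ as in (S), we get
$$N\subseteq NA=N^2+NN'\subseteq N',$$
so $LI=N=0$. Therefore $A=I\times L$ is a direct product of two
non-zero graded algebras, whose identities are the components of
$1$ in $A_e=I_e\oplus L_e$. In particular $I_e$ and $L_e$ have
smaller dimension than $A_e$.

Both factors satisfy (S). Indeed, a graded left ideal $J$ of $I$
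is also one of $A$, and $A=J\oplus J'$ gives $I=J\oplus (I\cap
J')$; the same applies to $L$. By induction $I$ and $L$ are graded
symmetric, so
$$A=I\oplus L\simeq I^*\oplus L^*\simeq A^*$$
as graded $A,A$-bimodules. This proves Theorem A. \qed

\begin{remark}\label{remarkkarrer}
The proof of Proposition \ref{proptrace} only uses that $A_e$ has
finite dimension. Under this weaker assumption, with
$\bigoplus_g(A^*)_g$ in place of $A^*$, the same induction shows
that an algebra satisfying (S) has a graded trace $\lambda$ which
is non-degenerate, in the sense that $\lambda(Aa)=0$ implies
$a=0$. In the inductive step one adds such traces of $I$ and $L$.

Let now $R$ be a finite dimensional semisimple algebra, let $G$ be
its group of $k$-algebra automorphisms, and let $A=R*G$ be the
skew group algebra, so that $A_e=R$. The graded left ideals of $A$
are the $AJ$, with $J$ a left ideal of $R$, and $R=J\oplus J'$
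gives $A=AJ\oplus AJ'$. Thus (S) holds. The restriction of
$\lambda$ to $R$ is a non-degenerate trace, and it is
$G$-invariant because each element of $G$ acts on $R$ by
conjugation with a unit of $A$. This recovers the result of Karrer
\cite{karrer} quoted in the introduction.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bhlw} A. Beliakova, K. Habiro, A. D. Lauda and B. Webster,
Current algebras and categorified quantum groups, J. London Math.
Soc. {\bf 95} (2017), 248--276; arXiv:1412.1417.

\bibitem{dnn1} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu and L.
N\u{a}st\u{a}sescu, Frobenius algebras of corepresentations and
group-graded vector spaces, J. Algebra {\bf 406} (2014), 226--250;
arXiv:1307.7304.

\bibitem{dnn2} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu and L.
N\u{a}st\u{a}sescu, Graded semisimple algebras are symmetric, J.
Algebra {\bf 491} (2017), 207--218; arXiv:1504.04868.

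\bibitem{en} S. Eilenberg and T. Nakayama, On the dimension of
modules and algebras II. Frobenius algebras and quasi-Frobenius
rings, Nagoya Math. J. {\bf 9} (1955), 1--16.

\bibitem{fuchs} J. Fuchs and C. Stigner, On Frobenius algebras in
rigid monoidal categories, Arab. J. Sci. Eng. {\bf 33} (2008),
175--191.

\bibitem{karrer} G. Karrer, Invariant traces on algebras, Proc.
Amer. Math. Soc. {\bf 42} (1974), 369--372.

\bibitem{lam1} T. Y. Lam, A first course in noncommutative rings,
second edition, Graduate Texts in Mathematics {\bf 131}, Springer,
2001.

\bibitem{lam2} T. Y. Lam, Lectures on modules and rings, Graduate
Texts in Mathematics {\bf 189}, Springer, 1999.

\end{thebibliography}

\end{document}
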